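# Optimal learning and generalisation in coupled perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal asymptotic learning curves of a student and a teacher perceptron coupled by an Ashkin-Teller interaction. For a positive coupling field of strength $\gamma$, the best known decay of the generalisation error is $0.618\,\alpha^{-1}$. We show that the optimal on-line rule gives $4K/(\gamma\alpha^2)$, with $K\approx0.61$, and that a polynomial-time learner which re-uses old examples gives $K/(\gamma\alpha^2)$. No learner sustains a smaller constant. If the coupling field can be negative, the error tends to a residual value $p$, and the known power laws are replaced by exponential decay. The optimal rate is $p/\pi$ for on-line rules and $p\ln2$ among all learners.

## 1. Introduction

A central question about learning from examples is how fast the generalisation error $\varepsilon_g$ can decrease with the number $\alpha$ of examples per coupling. For a simple perceptron with a fixed teacher the answer is known. The optimal on-line rule of Kinouchi and Caticha gives $0.88/\alpha$ [1]. Bayesian learning gives $0.44/\alpha$ [2], and the underlying replica formula has since been proved for generalised linear models [3]. These results assume that the teacher's answers do not depend on the student.

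Bollé and Kozłowski [4] introduced a scenario in which they do. The two perceptrons are joined by an Ashkin-Teller (AT) term, so that the student's local field enters the teacher's output. They analysed the Hebbian, perceptron and Adatron rules. Their fastest decay was $\varepsilon_g\simeq0.618/\alpha$, for the Adatron rule with a positive coupling field. For a coupling field of random sign the error saturates, and the student-teacher angle $\phi$ decayed at best like $1/\alpha$. They asked whether optimisation would improve their results. To our knowledge these are still the best learning curves for the model.

Related feedback effects have been studied elsewhere. The rule of [1] has been applied to a teacher whose couplings move [5]. Choosing queries by their information gain leads to exponential learning curves [6]. In one-bit sensing, adaptive thresholds have been combined with message passing [7] and proved to give exponential decay at an unspecified rate [8]. An encoder with access to the unquantised measurements can gain almost one bit from each [9]. The coupled student has none of these freedoms: it does not choose its inputs, and the threshold is fixed by the same couplings on which it is judged.

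In this paper we answer the question of [4], and we also solve the asymptotic problem for learners with unlimited memory and computing power. The results are as follows, with $K=\pi(0.442\ldots)^2\approx0.61$.

| Coupling field | Best result of [4] | Optimal on-line rule | Optimum over all learners |
|---|---|---|---|
| positive | $\varepsilon_g\simeq 0.618/\alpha$ | $\varepsilon_g\simeq 4K/(\gamma\alpha^2)$ | $\varepsilon_g\simeq K/(\gamma\alpha^2)$ |
| random sign, or negative | $\phi\sim1/\alpha$ (random sign) | $\phi= e^{-p\alpha/\pi+o(\alpha)}$ | rate $p\ln 2$ |

Section 2 defines the model and the learners. Section 3 gives the generalisation error in closed form. Section 4 contains the evolution of the overlap and a bound valid for every learner. The optimal learning curves are stated and derived in section 5 and discussed in section 6. The longer proofs are in three appendices.

## 2. The model and the learning scenarios

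We consider scenario II of [4] with $\gamma_1=\gamma_2=1$, the values used for its learning curves, and $\gamma_3=\gamma\in(0,\infty)$. The teacher $\mathbf B$ is uniform on the unit sphere of $\mathbb R^N$. The student has couplings $\mathbf J$ of norm $n$. For an input $\mathbf x$ the local fields are
$$h_1=\mathbf J\cdot\mathbf x/n,\qquad h_2=\mathbf B\cdot\mathbf x .$$
We take independent standard Gaussian inputs. The Gaussian field distribution, which [4] obtains from binary inputs as $N\to\infty$, is then exact for every $N$.

The coupling field $g=\gamma h_3$ is drawn afresh for each example. The modulus of $h_3$ is that of a standard normal variable, and its sign is independently negative with probability $w$. The distributions $P_+$, $P_\pm$ and $P_-$ of [4] correspond to $w=0,\frac12$ and $1$.

In the AT mapping each perceptron outputs the sign of its own field, unless that field is the smallest in modulus of $h_1,h_2,g$. In that case it outputs the sign of the product of the other two. The outputs $\sigma$ of the teacher and $s$ of the student can therefore be written as
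$$\sigma=\operatorname{sgn}\big(h_2+\tau(h_1,g)\big),\qquad s=\operatorname{sgn}\big(h_1+\tau(h_2,g)\big),\qquad \tau(h,g)=\operatorname{sgn}(gh)\min(|h|,|g|).\tag{1}$$
Thus the teacher is a perceptron with a threshold set by the student. As in [4], the student observes $\mathbf x$, $g$ and $\sigma$. Its own output $s=\operatorname{sgn}(h_1+\sigma g)$ carries no further information.

### 2.1 On-line rules

An on-line rule has the form used in [4],
$$\mathbf J(t+1)=\mathbf J(t)+N^{-1}F\,\sigma_t\mathbf x_t ,\tag{2}$$
where $F$ may depend on $h_1$, $g$, $\sigma$, $n$ and $\alpha=t/N$. The initial couplings are independent of the teacher. We consider the rules whose thermodynamic limit is described by the differential equations (11) below.

### 2.2 Arbitrary learners

Let $\mathcal F_t$ be the $\sigma$-field generated by the learner's private randomness and the observations $(\mathbf x_i,g_i,\sigma_i)$, $i<t$. An arbitrary learner is any sequence of non-zero $\mathcal F_t$-measurable vectors $\mathbf J(t)$. The vector $\mathbf J(t)$ is inserted in (1) for example $t$. We assume nothing about memory, computing time or self-averaging.

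## 3. Generalisation error

Define
$$\rho=\mathbf J\cdot\mathbf B/n,\qquad u=1-\rho^2,\qquad \phi=\pi^{-1}\arccos\rho ,$$
and let $\varepsilon(\rho)$ be the probability that $s\ne\sigma$. The learning curves are
$$\varepsilon_g(\alpha)=\limsup_{N\to\infty}E\,\varepsilon\big(\rho(\lfloor\alpha N\rfloor)\big),\qquad \bar\phi(\alpha)=\limsup_{N\to\infty}E\,\phi(\lfloor\alpha N\rfloor).$$
We write $a\simeq b$ when $a/b\to1$.

By (1), $s\sigma=\operatorname{sgn}(h_1h_2)$ if $|g|$ is the smallest of the three moduli, and $s\sigma=\operatorname{sgn}g$ otherwise. For positive $g$ the error is therefore four times the probability that $h_1-\gamma v$, $-h_2-\gamma v$ and $v$ are all positive, where $v$ is an independent standard normal variable. Three centred Gaussian variables with correlations $r_{ij}$ are all positive with probability $\frac18+\frac1{4\pi}\sum_{i<j}\arcsin r_{ij}$. Reversing the signs of $h_2$ and $g$ reverses $s\sigma$, which gives the case of negative $g$. We obtain $\varepsilon=(1-w)\varepsilon^++w\varepsilon^-$, with
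$$\varepsilon^\pm(\rho)=\frac1\pi\arccos\frac{\rho\mp\gamma^2}{1+\gamma^2}\mp\frac2\pi\arctan\gamma .\tag{3}$$
This function decreases strictly with $\rho$. Its minimum is
$$p=\varepsilon(1)=\frac{2w}{\pi}\arctan\gamma=P\big(g<0,\ |h_1|<|g|\big).$$
Expanding at $\rho=1$ gives
$$\varepsilon\simeq\frac{u}{4\pi\gamma}\simeq\frac{\pi\phi^2}{4\gamma}\quad(w=0),\qquad\qquad \varepsilon-p\simeq\frac{w\phi}{\sqrt{1+\gamma^2}}\quad(w>0).\tag{4}$$
Consequently $\varepsilon/\phi^2$ for $w=0$, and $(\varepsilon-p)/\phi$ for $w>0$, lie between two positive constants for all $0<\phi\le1$.

The quadratic law was found in [4], where the prefactor is printed as $\pi^2/(4\sqrt2\gamma)$. The intermediate expansion in appendix B of that paper also gives the value in (4).

## 4. Order parameters and their evolution

### 4.1 The information in one example

Let $G$ and $\Phi$ be the standard normal density and distribution function. Put
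$$\Gamma(v)=\frac{G(v)^2}{\Phi(v)\Phi(-v)},\qquad S(v)=-\sum_{\pm}\Phi(\pm v)\ln\Phi(\pm v),\qquad f(y,\sigma;u)=\frac{\sigma\,G(y/\sqrt u)}{\sqrt u\;\Phi(\sigma y/\sqrt u)} .$$
If $\sigma=\operatorname{sgn}(y+\sqrt u\,z)$, with $z$ standard normal and independent of $y$, direct integration gives
$$E[\sqrt u\,z\,|\,y,\sigma]=uf,\qquad E[f\,|\,y]=0,\qquad E[f^2\,|\,y]=\Gamma(y/\sqrt u)/u .\tag{5}$$
Two integrations by parts give $\int S=\int vG(v)\ln[\Phi(v)/\Phi(-v)]\,dv=\int\Gamma$. We define
$$c=\frac1{\sqrt{2\pi}}\int\Gamma=\frac1{\sqrt{2\pi}}\int S\approx0.72,\qquad K=\frac1{\pi c^2}.\tag{6}$$
The Bayesian constant of [2] is $1/(\pi c)\approx0.442$.

At overlap $\rho$ we have $h_2=\rho h_1+\sqrt u\,z$, and hence
$$\sigma=\operatorname{sgn}(\mu+\sqrt u\,z),\qquad \mu=\rho h_1+\tau(h_1,g).$$
With $\langle\cdot\rangle$ the average over the fields, we need the two functions
$$\Lambda(\rho)=\langle\Gamma(\mu/\sqrt u)\rangle,\qquad H(\rho)=\langle S(\mu/\sqrt u)\rangle .\tag{7}$$
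Both are continuous and positive on $(-1,1)$, and $H\le\ln2$.

Suppose first that $w=0$ and $\rho>0$. For fixed $g$, the map $h_1\mapsto\mu$ has slope $1+\rho$ on $|h_1|<g$ and slope $\rho$ elsewhere. The density $\nu_\rho$ of $\mu$ therefore satisfies
$$\nu_\rho\le\frac1{\rho\sqrt{2\pi}},\qquad \nu_\rho(y)\to\frac1{2\sqrt{2\pi}}\quad\text{as }(\rho,y)\to(1,0).\tag{8}$$
Substituting $\mu=\sqrt u\,v$ and using dominated convergence, we find
$$\Lambda\simeq H\simeq\tfrac12c\sqrt u\qquad(\rho\to1,\ w=0).\tag{9}$$

Now let $w>0$. On the event $\{g<0,\ |h_1|<|g|\}$, which has probability $p$, the teacher reports $\operatorname{sgn}(h_2-h_1)$. There $\mu/\sqrt u=-h_1\sqrt{(1-\rho)/(1+\rho)}\to0$ as $\rho\to1$. Off this event $|\mu|/\sqrt u\to\infty$ almost surely. Hence
$$\Lambda\to 2p/\pi,\qquad H\to p\ln2\qquad(\rho\to1,\ w>0).\tag{10}$$

### 4.2 On-line rules

With $V=\sigma F/n$, the equations of [4] read
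$$\frac{dn}{d\alpha}=n\big\langle Vh_1+\tfrac12V^2\big\rangle,\qquad \frac{d\rho}{d\alpha}=\big\langle V\sqrt u\,z\big\rangle-\frac\rho2\langle V^2\rangle,\qquad\rho(0)=0 .\tag{11}$$
We optimise them by the method of [1]. Let $f=f(\mu,\sigma;u)$. By (5), $\langle V\sqrt u\,z\rangle=u\langle Vf\rangle$. For $\rho>0$, completing the square gives
$$\frac{du}{d\alpha}=-u\Lambda(\rho)+\big\langle(\rho V-uf)^2\big\rangle .\tag{12}$$
Define
$$\Theta(u)=\int_u^1\frac{dy}{y\,\Lambda(\sqrt{1-y})}.$$
Integrating (12) from the last zero of $\rho$ shows that every rule obeys
$$\Theta\big(u(\alpha)\big)\le\alpha\qquad\text{whenever }\rho(\alpha)>0 .\tag{13}$$

The square in (12) vanishes for
$$F_{\rm opt}=\frac{n\sqrt u}{\rho}\,\frac{G(\mu/\sqrt u)}{\Phi(\sigma\mu/\sqrt u)} .\tag{14}$$
To start this rule, use $F=1$ for an arbitrarily short time $\alpha_0$. This makes $\rho$ positive, because at $\rho=0$ it gives $d\rho/d\alpha=2\langle G(\tau)\rangle/n>0$. Then use (14), reading $\rho$ and $u$ from the precomputed solution of $du/d\alpha=-u\Lambda$.

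On bounded time intervals this $F$ grows at most linearly in $h_1$, and the right-hand sides of (11) are locally Lipschitz. The one-step changes of $n$ and $\rho$ have variance $O(N^{-2})$. The standard self-averaging argument [10] therefore applies, and the true overlap follows the precomputed one. The resulting curve satisfies
$$\alpha-\alpha_0\le\Theta\big(u(\alpha)\big)\le\alpha ,\tag{15}$$
so it is optimal at every $\alpha$, up to the delay $\alpha_0$.

### 4.3 Learning with replay

We next define a learner that stores the examples. It adapts generalised approximate message passing [11, 7] to the coupled model. Unlike the streaming algorithm of [12], it revisits all earlier data.

Fix $\Delta>0$. Block $k=0,1,\dots$ consists of the examples with $\lfloor k\Delta N\rfloor\le t<\lfloor(k+1)\Delta N\rfloor$. Set $\lambda_0=0$ and define numbers
$$u_k=\frac1{1+\lambda_k},\qquad\rho_k=\sqrt{1-u_k},\qquad \lambda_{k+1}=\frac\Delta{u_k}\sum_{j=0}^k\big\langle\Gamma(Y_{jk}/\sqrt{u_k})\big\rangle,\tag{16}$$
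$$Y_{jk}=\rho_jh+\tau(h,g)+\sqrt{u_j-u_k}\,v ,$$
where $h$ and $v$ are standard normal, and $h,v,g$ are independent. Appendix A shows that $\lambda_k$ increases strictly, so these definitions make sense.

The learner starts with $\mathbf m^0=0$ and uses a fixed unit vector $\mathbf J^0$ during block $0$. During block $k\ge1$ it uses $\mathbf J=\mathbf m^k$. For each example it records the threshold $\tau_t=\tau(h_1,g_t)$ in force at that time. At the end of block $k$ it computes, for every example seen so far,
$$\omega_t^k=\mathbf m^k\cdot\mathbf x_t-u_kf_t^{k-1},\qquad f_t^k=f(\omega_t^k+\tau_t,\sigma_t;u_k),\tag{17}$$
with $f_t^{k-1}=0$ for the examples of block $k$. It then sets
$$\mathbf m^{k+1}=u_{k+1}\Big(\lambda_{k+1}\mathbf m^k+\frac1N\sum_tf_t^k\mathbf x_t\Big).\tag{18}$$
Each block costs one sweep through the stored data.

**Proposition 1.** *For every $k$, the overlap during block $k$ converges in probability to $\rho_k$ as $N\to\infty$.*

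The proof is in appendix A. It has to allow for labels that depend, discontinuously, on earlier iterates.

### 4.4 Arbitrary learners

**Proposition 2.** *For every learner and every $A>0$,*
$$-\ln\big(\pi\bar\phi(A)\big)\le\int_0^A\limsup_{N\to\infty}E\,H\big(\rho(\lfloor\alpha N\rfloor)\big)\,d\alpha .\tag{19}$$

The left side is a lower bound on the information per coupling needed to reach the angle $\bar\phi(A)$. The right side bounds the information that the teacher has supplied. The proof is in appendix C.

## 5. Results

### 5.1 The distribution $P_+$

**Theorem 1.** *Let $w=0$ and $\alpha\to\infty$.*

*(a) The rule (14) gives $\varepsilon_g\simeq4K/(\gamma\alpha^2)$. Every on-line rule has $\liminf\alpha^2\varepsilon_g\ge4K/\gamma$.*

*(b) For any $\Delta>0$, learning with replay gives $\varepsilon_g\simeq K/(\gamma\alpha^2)$.*

*(c) Every learner has $\limsup\alpha^2\varepsilon_g\ge K/\gamma$.*

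*Proof.* (a) By (9), $\Theta(u)\simeq4/(c\sqrt u)$. Equation (15) gives $u\simeq16/(c\alpha)^2$ for the rule (14), and (13) shows that no rule does better. Now apply (4).

(b) Appendix B shows that $u_k\simeq4/(ck\Delta)^2$. Apply proposition 1 and (4).

(c) By (4) and (9), $H\simeq\sqrt{\gamma\varepsilon/K}$ as $\rho\to1$. Away from $\rho=1$, $\varepsilon$ is bounded below and $H$ is bounded above. So for each $\eta>0$ there is a $C_\eta$ such that, for all $\rho$,
$$H\le(1+\eta)\sqrt{\gamma\varepsilon/K}+C_\eta\,\varepsilon .$$
Suppose that $\varepsilon_g(\alpha)\le K'/(\gamma\alpha^2)$ for all large $\alpha$. By Jensen's inequality, the right side of (19) is at most $(1+\eta)\sqrt{K'/K}\,\ln A+O(1)$. Since $\phi^2/\varepsilon$ is bounded, $\bar\phi(A)=O(1/A)$, and the left side is at least $\ln A-O(1)$. Letting $A\to\infty$ and then $\eta\to0$ gives $K'\ge K$. ∎

We can also see why the perceptron and Adatron rules of [4] cannot beat $1/\alpha$. They update only when $s\neq\sigma$. For any such rule, maximising the right side of (11) over $V$ gives
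$$-du/d\alpha\le u\,\langle z^2\,1_{s\ne\sigma}\rangle\qquad(\rho>0).$$
A disagreement requires $g<|h_1|<\sqrt u\,|z|/\rho$. For $\rho\ge\frac12$ this has probability $O(uz^2)$ given $z$. Hence $-du/d\alpha=O(u^2)$, and $\varepsilon_g$ is at least of order $1/\alpha$. The informative examples are those with $|h_1|$ of order $\phi$, and on most of them the coupling forces agreement. The rule (14) learns from these examples as well.

### 5.2 The distributions $P_\pm$ and $P_-$

For $w>0$ we define the learning rate
$$r=\liminf_{\alpha\to\infty}\frac{-\ln\bar\phi(\alpha)}\alpha=\liminf_{\alpha\to\infty}\frac{-\ln(\varepsilon_g(\alpha)-p)}\alpha .$$
The two expressions agree by section 3.

**Theorem 2.** *Let $w>0$ and $p=(2w/\pi)\arctan\gamma$.*

*(a) The largest rate of an on-line rule is $r=p/\pi$. It is attained by (14).*

*(b) For every $\kappa<p\ln2$, learning with replay has $r\ge\kappa$ if $\Delta$ is small enough.*

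*(c) Every learner has $r\le p\ln2$.*

*Proof.* (a) By (10), $\Theta(u)\simeq(\pi/2p)\ln(1/u)$. Use (13), (15) and $\phi\simeq\sqrt u/\pi$.

(b) Appendix B shows that $u_k=O(e^{-2\kappa k\Delta})$. Apply proposition 1.

(c) We may assume that $\bar\phi(\alpha)\to0$, since otherwise $r=0$. By (10), for each $\eta>0$ we have $H\le p\ln2+\eta+C_\eta\phi$ for all $\rho$. Then (19) gives $-\ln\bar\phi(A)\le(p\ln2+\eta)A+o(A)$. ∎

The residual error thus also sets the speed of learning. A fraction $p$ of the examples remains in disagreement, and these are the examples on which the teacher reports the sign of $h_2-h_1$. An optimal learner extracts a full bit from each of them.

Theorem 2 also shows that the bound of theorem 1(c) cannot hold at each $\alpha$ separately. We have $\tau(-h,g)=\tau(h,-g)$, so a student under $P_+$ that presents $-\mathbf J$ receives the labels of $P_-$. By reversing its couplings at a time fixed in advance, it has an exponentially small error at that time. The price is an error of order one at all earlier times.

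## 6. Conclusions

Optimisation changes the form of the learning curves of coupled perceptrons. For a positive coupling field it doubles the decay exponent of the generalisation error. The constant $K/\gamma$ is the best that any learner can sustain, and it is reached in polynomial time. On-line learning loses a factor of four, the square of the factor of two known for a fixed teacher [1, 2]. When the coupling field can be negative, learning is exponential, and memory increases the optimal rate by the factor $\pi\ln2\approx2.18$.

These statements concern Gaussian inputs, $\gamma_1=\gamma_2$, and the limit $N\to\infty$ taken before $\alpha\to\infty$. The exponential laws rely on the cancellation in $h_2-h_1$, and we do not claim them for $\gamma_1\ne\gamma_2$. We have not treated scenario I of [4], in which the networks are uncoupled. The optimum over all learners at finite $\alpha$ remains open.

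## Appendix A. The evolution of the overlap in learning with replay

We use the Gaussian conditioning technique of [13, 14]. We apply it to an idealised process, and then compare the learner with that process.

### A.1 A single example

Suppose that $\lambda_0<\dots<\lambda_k$, and put $d_i=\sqrt{\lambda_{i+1}-\lambda_i}$. Let $h_2,\xi_{-1},\xi_0,\dots$ be independent standard normal variables, independent of $g$. Let $\mathcal G_k$ be generated by $g$, $\xi_{-1}$ and the variables $d_ih_2+\xi_i$, $0\le i<k$. Given $\mathcal G_k$, the field $h_2$ is Gaussian with variance $u_k$ and mean
$$\bar\omega^k=u_k\Big(\lambda_kh_2+\sum_{0\le i<k}d_i\xi_i\Big).$$

For an example in block $j$, put $\bar h=\bar\omega^j/\rho_j$ if $j\ge1$, and $\bar h=\xi_{-1}$ if $j=0$. Define
$$\bar\tau=\tau(\bar h,g),\qquad\bar\sigma=\operatorname{sgn}(h_2+\bar\tau),\qquad \bar f^k=f(\bar\omega^k+\bar\tau,\bar\sigma;u_k)\quad(k\ge j),$$
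and $\bar f^k=0$ for $k<j$.

For $k\ge j$ the variable $\bar\omega^k+\bar\tau$ is $\mathcal G_k$-measurable and has the law of $Y_{jk}$. By (5),
$$u_k\bar f^k=E[h_2-\bar\omega^k\,|\,\mathcal G_k,\bar\sigma],\qquad E[\bar f^k\,|\,\mathcal G_k]=0 .$$
For $j\le i\le k$, Gaussian regression gives $E[h_2-\bar\omega^k\,|\,\mathcal G_i,h_2]=(u_k/u_i)(h_2-\bar\omega^i)$. Since $\bar\sigma$ is determined by $\mathcal G_i$ and $h_2$, it follows that $E[\bar f^k\,|\,\mathcal G_i,\bar\sigma]=\bar f^i$.

Write $[a,b]$ for $\Delta$ times the sum over blocks of $E\,ab$. The identities above and (16) give
$$[\bar f^k,\bar f^i]=\lambda_{i+1}\ \ (0\le i\le k),\qquad[\bar f^k,h_2]=u_k\lambda_{k+1},$$
$$[\bar f^k,\xi_{-1}]=0,\qquad[\bar f^k,\xi_i]=-d_iu_k\lambda_{k+1}\ \ (0\le i<k).\tag{A.1}$$
The last relation uses the orthogonality of $\bar f^k$ to $d_ih_2+\xi_i$. Keeping only the contribution of block $k$, we also get
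$$\lambda_{k+1}-\lambda_k=[\bar f^k-\bar f^{k-1},\bar f^k-\bar f^{k-1}]\ge\Delta\Lambda(\rho_k)/u_k>0 .\tag{A.2}$$
So the construction continues for all $k$. Moreover $u_k\to0$, because otherwise the increments (A.2) would be bounded below.

### A.2 Proof of proposition 1

Fix a finite number of blocks, and let $X$ be the $P\times N$ matrix of their inputs. Give $\mathbb R^P$ the inner product $(a,b)=N^{-1}\sum_ta_tb_t$, and $\mathbb R^N$ the usual one. Write $a\approx b$ if the norm of $a-b$ tends to zero in probability. With probability tending to one, $X$ and its adjoint $X^*=X^T/N$ have norms bounded by a constant. They therefore preserve the relation $\approx$.

Let $\mathbf e_{-1}$ be the normalised component of $\mathbf J^0$ orthogonal to $\mathbf B$. Then $\mathbf e_{-1}\approx\mathbf J^0$, which settles $k=0$. Put $h_2=X\mathbf B$ and $\xi_{-1}=X\mathbf e_{-1}$.

We construct successively unit vectors $\mathbf e_i$, orthogonal to $\mathbf B$ and to each other, and independent standard Gaussian vectors $\xi_i\in\mathbb R^P$. Barred vectors are computed from these row by row, as in A.1. By the law of large numbers, their inner products converge to the values (A.1). Let $b_0,b_1,\dots$ be the Gram-Schmidt orthonormalisation of $\bar f^0,\bar f^1,\dots$. Then
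$$b_i\approx(\bar f^i-\bar f^{i-1})/d_i .$$

*Construction.* At stage $k$, let
$$\mathcal A=\operatorname{span}(\mathbf B,\mathbf e_{-1},\dots,\mathbf e_{k-1}),\qquad \mathcal B=\operatorname{span}(b_0,\dots,b_{k-1}).$$
We condition on the coupling fields, on the vectors constructed so far, on the restriction of $X$ to $\mathcal A$, and on the restriction of $X^*$ to $\mathcal B$. The block of $X$ from $\mathcal A^\perp$ to $\mathcal B^\perp$ is conditionally standard Gaussian. This holds at $k=0$, and it is preserved whenever we reveal the product of the block with a vector that is already known.

The vector $b_k$ is known, so we reveal $X^*b_k$. Its component in $\mathcal A^\perp$ is Gaussian with variance $1/N$ in each direction, and its norm tends to one. Call its direction $\mathbf e_k$. By construction,
$$X^*b_i\in\operatorname{span}(\mathbf B,\mathbf e_{-1},\dots,\mathbf e_i)\qquad(i\le k).\tag{A.3}$$

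Next we reveal $X\mathbf e_k$. Its coordinate along $b_i$ is $\mathbf e_k\cdot X^*b_i$, which vanishes for $i<k$ and tends to one for $i=k$. Its component orthogonal to $b_0,\dots,b_k$ is a fresh standard Gaussian vector in that subspace. Adding independent Gaussian noise in the remaining $k+1$ dimensions produces a standard Gaussian vector $\xi_k$, independent of everything before it. The added noise has vanishing norm, so
$$X\mathbf e_k\approx\xi_k+b_k .\tag{A.4}$$

*Two identities.* Put $\bar{\mathbf m}^k=u_k(\lambda_k\mathbf B+\sum_{0\le i<k}d_i\mathbf e_i)$. Then $|\bar{\mathbf m}^k|^2=\bar{\mathbf m}^k\cdot\mathbf B=\rho_k^2$. Equation (A.4) and a telescoping sum give
$$X\bar{\mathbf m}^k\approx\bar\omega^k+u_k\bar f^{k-1}.\tag{A.5}$$

By (A.3), $X^*\bar f^k$ lies in the span of $\mathbf B,\mathbf e_{-1},\dots,\mathbf e_k$. By (A.1), (A.4) and the independence of $\xi_k$ from $\bar f^k$, its coordinates converge to

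- $u_k\lambda_{k+1}$ along $\mathbf B$;
- $0$ along $\mathbf e_{-1}$;
- $d_i(1-u_k\lambda_{k+1})$ along $\mathbf e_i$, for $0\le i<k$;
- $d_k$ along $\mathbf e_k$.

Since $1-u_k\lambda_k=u_k$, this says that
$$X^*\bar f^k\approx\lambda_{k+1}(\mathbf B-\bar{\mathbf m}^k)+\sum_{0\le i\le k}d_i\mathbf e_i .\tag{A.6}$$

*Comparison with the learner.* Set $f^k_t=0$ for examples not yet seen. Assume that $\mathbf m^i\approx\bar{\mathbf m}^i$ and $f^{i-1}\approx\bar f^{i-1}$ for $i\le k$, which is trivial for $k=0$. By (A.5), $\omega^k\approx\bar\omega^k$ on the blocks $j\le k$. The vector $\bar f^{j-1}$ vanishes on block $j$, so (A.5) also gives $h_1\approx\bar h$ on these blocks. For block $0$ this follows from $\mathbf J^0\approx\mathbf e_{-1}$.

The entry $f^k_t$ is a fixed function of $(h_2,h_1,\omega^k,g)$ of at most linear growth. This function is continuous off the set $h_2+\tau(h_1,g)=0$, which has probability zero for the barred variables. Outside a set of rows of arbitrarily small density, the barred variables lie in a compact set away from the discontinuity, and the unbarred ones are arbitrarily close to them. The remaining rows contribute arbitrarily little to the norm, by linear growth and the uniform integrability of the squared barred variables. Hence $f^k\approx\bar f^k$.

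Now (18) and (A.6) give $\mathbf m^{k+1}\approx\bar{\mathbf m}^{k+1}$, which completes the induction. The overlap during block $k\ge1$ therefore tends to $\bar{\mathbf m}^k\cdot\mathbf B/|\bar{\mathbf m}^k|=\rho_k$. ∎

## Appendix B. The asymptotic form of the solution of (16)

### B.1 The case $w=0$

For $j\ge1$, the density of $Y_{jk}$ is $\nu_{\rho_j}$ convolved with a Gaussian of variance at most $u_j$. For $j=0$ and $k\ge1$ it is at most $1/(\rho_1\sqrt{2\pi})$. By (8) and $u_j\to0$, the quantity $\langle\Gamma(Y_{jk}/\sqrt{u_k})\rangle/\sqrt{u_k}$ is bounded. It tends to $c/2$ as $j\to\infty$, uniformly in $k\ge j$. Averaging over $j$ in (16) gives
$$\frac1{u_{k+1}}\simeq\frac{ck\Delta}{2\sqrt{u_k}} .$$
Put $z_k=2/(ck\Delta\sqrt{u_k})$. Then $\ln z_{k+1}=\frac12\ln z_k+o(1)$, so $z_k\to1$. This proves $u_k\simeq4/(ck\Delta)^2$.

### B.2 The case $w>0$

Define $\Psi(y)=\langle\Gamma(\sqrt{e^y-1}\,v)\rangle$ for $y\ge0$. We need two properties of this function.

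First, $\Psi$ is decreasing. Let $M(v)=G(v)/\Phi(-v)$. The variance of a standard normal variable conditioned to exceed $v$ is $1-M'(v)$, so $M'<1$. Therefore $(\ln\Gamma)''=-2+M'(v)+M'(-v)<0$. Being even and log-concave, $\Gamma$ decreases with $|v|$.

Second,
$$\int_0^\infty\Psi(y)\,dy=2\ln2 .\tag{B.1}$$
Let $W$ be a Brownian motion. The process $\Pi_q=\Phi(W_q/\sqrt{1-q})$ is a martingale that runs from $\frac12$ at $q=0$ to $0$ or $1$ at $q=1$. Its quadratic variation grows at rate $G(W_q/\sqrt{1-q})^2/(1-q)$. The binary entropy has second derivative $-1/[\Pi(1-\Pi)]$, so Itô's formula gives
$$\ln2=\frac12\int_0^1E\,\Gamma\Big(\frac{W_q}{\sqrt{1-q}}\Big)\frac{dq}{1-q}.$$
The substitution $1-q=e^{-y}$ yields (B.1).

Put $\ell_k=\ln(1/u_k)$. On the event $\{g<0,\ |h|<|g|\}$, which has probability $p$ and is independent of $v$,
$$\frac{Y_{jk}}{\sqrt{u_k}}=\sqrt{e^{\ell_k-\ell_j}-1}\;v-\frac{1-\rho_j}{\sqrt{u_k}}\,h .$$
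The coefficient of $h$ is at most $e^{\ell_k-\ell_j}\sqrt{u_k}$ in modulus. Since $\Gamma$ is positive, bounded and uniformly continuous,
$$\big\langle\Gamma(Y_{jk}/\sqrt{u_k})\big\rangle\ge p\,\Psi(\ell_k-\ell_j)-o(1)\qquad(k\to\infty),\tag{B.2}$$
uniformly for bounded $\ell_k-\ell_j$.

Fix $0<\kappa<p\ln2$ and put $a=2\kappa\Delta$. By (B.1), $p\Delta\sum_{i\ge1}\Psi(ai)\to p\ln2/\kappa>1$ as $\Delta\to0$. For small $\Delta$ we can therefore choose $L$ such that
$$p\Delta\sum_{i=1}^L\Psi(ai)>e^a .$$
Let $D_k=\ell_k-ak$ and $\underline D_k=\min_{k-L<j\le k}D_j$. We claim that $D_{k+1}\ge\underline D_k$ for all large $k$.

If $D_k\ge\underline D_k+a$, the claim follows from $\ell_{k+1}>\ell_k$. Otherwise $\ell_k-\ell_j<a(k-j+1)$ for $k-L<j\le k$. Then (16), (B.2) and the monotonicity of $\Psi$ give, for large $k$,
$$e^{\ell_{k+1}-\ell_k}\ge u_k\lambda_{k+1}\ge p\Delta\sum_{i=1}^L\Psi(ai)-o(1)>e^a ,$$
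so that $D_{k+1}>D_k\ge\underline D_k$.

Thus $\underline D_k$ is eventually non-decreasing and $D_k$ is bounded below. This proves $u_k=O(e^{-2\kappa k\Delta})$.

## Appendix C. The bound for arbitrary learners

Bounding learning curves by the cumulative information gain is a classical idea [15]. Here the information in a label depends on the student's overlap, which for an arbitrary learner may fluctuate. Step 2 removes this difficulty, by an argument similar in spirit to the correlation-decay lemma of [16].

Let $T=\lfloor AN\rfloor$ and $Q(\rho;h,g)=\Phi(\mu/\sqrt u)$, with $\mu=\rho h+\tau(h,g)$. Given the inputs, the coupling fields and the private randomness, $\mathbf J(t)$ takes finitely many values. Hence $|\rho(t)|<1$ almost surely.

For almost every $(h,g)$, the function $Q$ extends continuously to $\rho=\pm1$. The limit at $1$ was found in section 4.1. The limit at $-1$ follows from the symmetry $(\rho,h,g)\to(-\rho,-h,-g)$. By dominated convergence, $\rho\mapsto Q(\rho;\cdot)$ is uniformly continuous from $[-1,1]$ to $L^1$.

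*Step 1: the information supplied.* The pair $(\mathbf x_t,g_t)$ is independent of $(\mathbf B,\mathcal F_t)$. So is the pair $(h_1,g_t)$, because $h_1$ is conditionally standard normal. The chain rule gives
$$I(\mathbf B;\mathcal F_T)\le\sum_{t<T}\operatorname{Ent}(\sigma_t\,|\,\mathcal F_t,h_1,g_t),\tag{C.1}$$
where $I$ is the mutual information and Ent the conditional entropy. The conditional probability that $\sigma_t=1$ is $E[Q(\rho(t);h,g)\,|\,\mathcal F_t]$, evaluated at $(h,g)=(h_1,g_t)$.

*Step 2: the overlap is predictable at most times.* Let
$$\zeta_t=\sigma_t\operatorname{sgn}(h_1)\,1_{|h_1|<|g_t|}.$$
Then $E[\zeta_t\,|\,\mathbf B,\mathcal F_t]=\chi(\rho(t))$ for a function $\chi$ that is continuous on $[-1,1]$. For $|h|<|g|$,
$$\frac{\mu}{\sqrt u}=h\sqrt{\frac{1+\rho}{1-\rho}}\quad(g>0),\qquad\qquad\frac{\mu}{\sqrt u}=-h\sqrt{\frac{1-\rho}{1+\rho}}\quad(g<0).$$
Both coefficients of $h$ increase strictly with $\rho$, and therefore so does $\chi$.

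Let $\mathbf M_t=E[\mathbf B\,|\,\mathcal F_t]$ and $\hat{\mathbf J}=\mathbf J/n$. Let $\rho'(t)$ be a copy of $\rho(t)$ that is conditionally independent of it given $\mathcal F_t$. Since $\zeta_t$ is $\mathcal F_{t+1}$-measurable,
$$\tfrac12E\big[(\rho(t)-\rho'(t))\,(\chi(\rho(t))-\chi(\rho'(t)))\big]=E\big[\zeta_t\,\hat{\mathbf J}(t)\cdot(\mathbf B-\mathbf M_t)\big]=E\big[\zeta_t\,\hat{\mathbf J}(t)\cdot(\mathbf M_{t+1}-\mathbf M_t)\big].$$
The martingale increments satisfy $\sum_tE|\mathbf M_{t+1}-\mathbf M_t|^2\le1$. By the Cauchy-Schwarz inequality, the sum of the displayed quantities over $t<T$ is at most $\sqrt T$.

The product on the left is non-negative, and it is bounded below by a positive constant when $|\rho(t)-\rho'(t)|\ge\eta$. Hence, for every $\eta>0$,
$$\frac1T\sum_{t<T}P\big(|\rho(t)-\rho'(t)|\ge\eta\big)\to0 .$$
By the uniform continuity of $Q$ and of the binary entropy, we may replace $E[Q(\rho(t);\cdot)\,|\,\mathcal F_t]$ by $Q(\rho(t);\cdot)$ in (C.1), at a total cost $o(N)$. This gives
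$$I(\mathbf B;\mathcal F_T)\le\sum_{t<T}E\,H(\rho(t))+o(N).\tag{C.2}$$

*Step 3: the information needed.* If $\mathbf B$ and $\mathbf J(T)$ were independent, $\phi$ would have density $\sin^{N-2}(\pi\phi)/Z_N$ on $[0,1]$, with $Z_N$ of order $N^{-1/2}$. The variational formula for relative entropy states that $I\ge E\,U-\ln E_0\,e^U$, where $E_0$ is the average under the product of the marginals. We take $U=-(N-2)\ln\sin\pi\phi(T)$, for which $E_0e^U=1/Z_N$. With $\sin\pi\phi\le\pi\phi$ and Jensen's inequality, we obtain
$$I(\mathbf B;\mathcal F_T)\ge I(\mathbf B;\mathbf J(T))\ge-(N-2)\ln\big(\pi E\phi(T)\big)-O(\ln N).\tag{C.3}$$

Combine (C.2) and (C.3), divide by $N$, and let $N\to\infty$. Since $0\le H\le\ln2$, the reverse Fatou lemma gives (19). ∎
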